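\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\boldsymbol{n}}

\title{A short proof of the Murakami--Ushijima volume formula for hyperbolic tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the formula of Murakami and Ushijima, which expresses the volume of
a hyperbolic tetrahedron by dilogarithms depending on its edge lengths.
The quadratic equation in the formula says that two vectors in a plane are
proportional, and taking a Lorentzian square turns this into the cosine law
for a dihedral angle. Every computation is done by hand, and the formula is
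obtained with principal branches for all compact tetrahedra.
\end{abstract}

\begin{flushleft}\begin{small}
{\bf Keywords:}
hyperbolic tetrahedron, volume formula, dilogarithm, cosine law.\\
{\bf 2020 Mathematics Subject Classifications:}
primary: 52A38; secondary: 51M09, 33B30.
\end{small}\end{flushleft}

\section{Introduction}

Cho and Kim \cite{ck} expressed the volume of an arbitrary hyperbolic
tetrahedron in closed form through its dihedral angles. Murakami and Yano
\cite{my}, guided by the quantum $6j$-symbol, found a symmetric expression.
It consists of dilogarithms evaluated at the two roots $z_\pm$ of a quadratic
equation. Murakami and Ushijima \cite{mu} then showed that a Legendre
transform of the same function gives the volume from the edge lengths.

The proof in \cite{mu} follows the method that Ushijima \cite{us} used for
dihedral angles: differentiate, compare with Schl\"afli's formula, and find
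the constant of integration. The difficulty is to recognize the derivative as
a dihedral angle. For this, the radicals $z_\pm$ are substituted into a
product of four linear factors, and the resulting expression in six variables
is factored in terms of cofactors of the Gram matrix. Only the outcome of
this large computation is recorded in \cite{mu}. The corresponding steps in
\cite{us} and in the spherical case \cite{m} are of the same kind. Rudenko
\cite{ru} later explained the relation between these roots and the dihedral
angles by means of rational elliptic surfaces.

Here we keep the outline of \cite{us,mu} and remove the large computation.
We write the quadratic equation as the vanishing of a $2\times2$ determinant.
The ratio of the two columns then satisfies a second quadratic equation,
whose roots are read off from the cosine law. We need neither the
$4\times4$ Gram matrix nor an evaluation of the discriminant. The constant
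of integration, found in \cite{mu} by an explicit study of regular
tetrahedra, follows from a continuity argument. Beyond elementary hyperbolic
geometry, we quote only Schl\"afli's formula and the continuity of the
Bloch--Wigner function.

\section{The volume formula}

We begin with the definitions of \cite{mu}. Given non-zero numbers
$a_1,\dots,a_6$, put $m:=a_1a_2\cdots a_6$ and
\begin{align*}
(\alpha_1,\dots,\alpha_4)&:=(-a_1a_2a_3,\,-a_1a_5a_6,\,-a_2a_4a_6,\,-a_3a_4a_5),\\
(\beta_1,\dots,\beta_4)&:=(1,\,a_1a_2a_4a_5,\,a_1a_3a_4a_6,\,a_2a_3a_5a_6).
\end{align*}
With the dilogarithm $\li(w)=-\int_0^w t^{-1}\log(1-t)\,\mathrm{d}t$, let
\[
U(z):=\sum_{k=1}^4\bigl\{\li(\beta_kz)-\li(\alpha_kz)\bigr\},\qquad
F(z):=U(z)-z\,\frac{\partial U}{\partial z}\,\log z .
\]
Next let $q(z):=q_2z^2+q_1z+q_0$, where
\begin{align*}
q_0&:=1+a_1a_2a_3+a_1a_5a_6+a_2a_4a_6+a_3a_4a_5\\
&\qquad+a_1a_2a_4a_5+a_1a_3a_4a_6+a_2a_3a_5a_6,\\
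q_1&:=-m\sum_{i=1}^3(a_i-a_i^{-1})(a_{i+3}-a_{i+3}^{-1}),\\
q_2&:=m\,(a_1a_4+a_2a_5+a_3a_6+a_1a_2a_6+a_1a_3a_5+a_2a_3a_4+a_4a_5a_6+m),
\end{align*}
and set
\[
z_\pm:=\frac{-q_1\pm\sqrt{q_1^2-4q_0q_2}}{2q_2},\qquad
V(a_1,\dots,a_6):=\frac{\sqrt{-1}}4\bigl\{F(z_-)-F(z_+)\bigr\}.
\]
We take the principal branches of $\log$, $\arg$ and $\li$, and the square
root of a negative number has positive imaginary part. Other branches of
$\log$ and $\li$ are treated at the end of the paper.

A \emph{hyperbolic tetrahedron} $T$ is the convex hull of four non-coplanar
points of $\mathbb H^3$. Let $l_1,l_2,l_3$ be the lengths of the edges at one
vertex, and $l_4,l_5,l_6$ those of the respective opposite edges. Let
$A_i\in(0,\pi)$ be the dihedral angle at the $i$th edge.

The six-tuples $l=(l_1,\dots,l_6)$ that occur form a connected open set
$\mathcal L\subset\mathbb R^6$. Indeed, under the exponential map the three
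edges at a vertex correspond to three independent tangent vectors. Their
Gram matrix ranges over the open convex cone of positive definite matrices,
and by the cosine law this matrix and $l$ determine each other continuously.

\begin{thm}[Murakami--Ushijima {\cite[Theorem 2.2]{mu}}]\label{thm_main}
The function
\[
V_l:=V(-e^{l_4},-e^{l_5},-e^{l_6},-e^{l_1},-e^{l_2},-e^{l_3})
\]
is well defined and real analytic on $\mathcal L$, and every hyperbolic
tetrahedron $T$ satisfies
\[
\vol(T)=V_l-\sum_{i=1}^6l_i\,\frac{\partial V_l}{\partial l_i}.
\]
\end{thm}

From now on the $a_i$ have the values used in the theorem. Then
$\alpha_k=e^{P_k}$ and $\beta_k=e^{Q_k}$, where
\begin{align*}
(P_k)&=(l_4+l_5+l_6,\ l_2+l_3+l_4,\ l_1+l_3+l_5,\ l_1+l_2+l_6),\\
(Q_k)&=(0,\ l_1+l_2+l_4+l_5,\ l_1+l_3+l_4+l_6,\ l_2+l_3+l_5+l_6).
\end{align*}
Thus the $P_k$ are the perimeters of the faces, and $Q_2,Q_3,Q_4$ are the
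perimeters of the three quadrilaterals formed by edges of $T$.

\section{The cosine law for a dihedral angle}\label{s_cos}

Fix an edge of $T$, and let $A$ be its dihedral angle. In the hyperboloid
model, label the vertices $\bv_1,\dots,\bv_4$ so that this edge is
$\bv_1\bv_2$. The distance $\rho_{ij}$ between two vertices is given by
$\langle\bv_i,\bv_j\rangle=-\cosh\rho_{ij}$. We write
\[
\sigma:=\rho_{12},\quad \tau:=\rho_{34},\quad a:=\rho_{13},\quad
b:=\rho_{23},\quad c:=\rho_{14},\quad d:=\rho_{24},
\]
and $C:=\cosh\sigma$, $S:=\sinh\sigma$. On $\mathbb C^2$ consider the
symmetric bilinear form
\begin{align*}
[y,y']&:=y_1y_1'+y_2y_2'-C\,(y_1y_2'+y_2y_1')\\
&\phantom{:}=(y_1-Cy_2)(y_1'-Cy_2')-S^2y_2y_2',
\end{align*}
and put
\[
u(\xi,\eta):=(\cosh\xi,\cosh\eta),\qquad p(x):=u(x+\sigma,x),\qquad
h(\xi):=\cosh\xi-C .
\]
For all complex arguments we have
\begin{gather}
[p(x),p(x')]=-S^2\cosh(x-x'),\label{eq_line}\\
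[u(\xi,\eta),u(\xi,\eta)]+S^2=h(\xi+\eta)\,h(\xi-\eta).\label{eq_heron}
\end{gather}
The first identity holds because $\cosh(x+\sigma)-C\cosh x=S\sinh x$. The
second holds because the two numbers $\cosh(\xi\pm\eta)$ have sum
$2\cosh\xi\cosh\eta$ and product $\cosh^2\xi+\cosh^2\eta-1$.

\subsection*{In terms of edge lengths}

By the triangle inequalities, $h(a+b)$ and $h(c+d)$ are positive, while
$h(a-b)$ and $h(c-d)$ are negative. So we may define positive numbers
\[
r:=\sqrt{h(a+b)\,h(c+d)},\qquad r':=\sqrt{h(a-b)\,h(c-d)} .
\]
Let $\bn_3,\bn_4$ be the orthogonal projections of $\bv_3,\bv_4$ to the
Euclidean plane $\{\bv_1,\bv_2\}^\perp$. The angle between them is $A$. The
inverse of the Gram matrix of $\bv_1,\bv_2$ is the matrix of the form
$S^{-2}[\,\cdot,\cdot\,]$. Hence, using \eqref{eq_heron},
\begin{gather*}
S^2\langle\bn_3,\bn_4\rangle=-S^2\cosh\tau-[u(a,b),u(c,d)],\\
S^2\langle\bn_3,\bn_3\rangle=-h(a+b)\,h(a-b),\qquad
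S^2\langle\bn_4,\bn_4\rangle=-h(c+d)\,h(c-d).
\end{gather*}
This gives the usual cosine law, in the form
\begin{equation}\label{eq_cos}
[u(a,b),u(c,d)]+S^2\cosh\tau=-rr'\cos A .
\end{equation}

\subsection*{In terms of half-sums}

Put $Y:=u(s_1,s_0)$ and $Y':=u(s_3,s_2)$, where
\begin{align*}
s_0&:=\tfrac12(a+b+c+d),& s_1&:=\tfrac12(a+b-c-d),\\
s_2&:=\tfrac12(a-b+c-d),& s_3&:=\tfrac12(a-b-c+d).
\end{align*}

\begin{prop}\label{prop_cos}
We have
\[
[Y,Y]+S^2=r^2,\quad [Y',Y']+S^2=r'^2,\quad [Y,Y']+S^2\cosh\tau=-rr'\cos A .
\]
\end{prop}

\begin{proof}
The first two equations are cases of \eqref{eq_heron}. The formula
$2\cosh\xi\cosh\eta=\cosh(\xi+\eta)+\cosh(\xi-\eta)$ gives
\begin{align*}
\cosh s_0\cosh s_2+\cosh s_1\cosh s_3&=\cosh a\cosh c+\cosh b\cosh d,\\
\cosh s_0\cosh s_3+\cosh s_1\cosh s_2&=\cosh a\cosh d+\cosh b\cosh c .
\end{align*}
Thus $[Y,Y']=[u(a,b),u(c,d)]$, and the third equation is \eqref{eq_cos}.
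\end{proof}

\begin{rem}
Up to order and signs, the passage from $a,b,c,d$ to the half-sums is the
Regge symmetry (see \cite{dl,ai}). Proposition~\ref{prop_cos} is an algebraic
form of the known fact that this symmetry preserves the dihedral angles at
the two unchanged edges.
\end{rem}

\section{Proof of the main theorem}

Let $\varphi_i(z)$ be the product of the two factors $1-e^{P_k}z$ in which
$l_i$ occurs, and let $\tilde\varphi_i(z)$ be the product of the other two.
Define $\psi_i(z)$ and $\tilde\psi_i(z)$ in the same way from the four
factors $1-e^{Q_k}z$. The following identity is the origin of $q$ in
\cite{my,mu}, and we include its verification.

\begin{prop}\label{prop_q}
For each $i$ we have $\varphi_i\tilde\varphi_i-\psi_i\tilde\psi_i=z\,q(z)$.
\end{prop}

\begin{proof}
The left side is $\prod_k(1-\alpha_kz)-\prod_k(1-\beta_kz)$. Since
$\prod\alpha_k=\prod\beta_k=m^2$, it has no terms of degree $0$ or $4$. The
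coefficients of $z$ and $z^3$ are $\sum(\beta_k-\alpha_k)=q_0$ and
$m^2\sum(\beta_k^{-1}-\alpha_k^{-1})=q_2$. The six pairwise products of the
$\alpha_k$ are $m\,(a_j/a_{j+3})^{\pm1}$, and those of the $\beta_k$ are
$m\,(a_ja_{j+3})^{\pm1}$, for $j=1,2,3$. So the coefficient of $z^2$ is $q_1$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop_key}
Everywhere on $\mathcal L$ we have $q_2>0$ and $q_1^2-4q_0q_2<0$, so that
$\Im z_+>0$ and $z_-=\overline{z_+}$. Moreover, for each $i$,
\[
\arg\frac{\varphi_i(z_+)}{\psi_i(z_+)}\equiv\pi+A_i\pmod{2\pi}.
\]
\end{prop}

\begin{proof}
Apply the notation of Section~\ref{s_cos} to the $i$th edge, and drop the
index $i$. Let $z$ be any non-zero root of $q$, and put
\[
x:=\log z+s_0,\qquad X:=p(x)-Y,\qquad X':=p(x+\tau)-Y' .
\]
The $P_k$ are $\sigma+s_0\pm s_1$ and $\tau+s_0\pm s_2$, while the $Q_k$ are
$\sigma+\tau+s_0\pm s_3$ and $s_0\pm s_0$. The identity
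$(1-e^{\xi+\eta})(1-e^{\xi-\eta})=2e^\xi(\cosh\xi-\cosh\eta)$ therefore gives
\begin{equation}\label{eq_four}
\begin{aligned}
\varphi(z)&=2e^{x+\sigma}X_1,&\qquad \psi(z)&=2e^{x+\sigma+\tau}X_1',\\
\tilde\psi(z)&=2e^{x}X_2,& \tilde\varphi(z)&=2e^{x+\tau}X_2' .
\end{aligned}
\end{equation}
By Proposition~\ref{prop_q}, $X_1X_2'=X_1'X_2$. Hence $\mu X=\lambda X'$ for
some $(\mu,\lambda)\ne(0,0)$, that is,
\[
\mu\,p(x)-\lambda\,p(x+\tau)=\mu\,Y-\lambda\,Y' .
\]
Square both sides with respect to $[\,\cdot,\cdot\,]$. By \eqref{eq_line},
the left side gives $-S^2(\mu^2-2\mu\lambda\cosh\tau+\lambda^2)$, which does
not involve $x$. By Proposition~\ref{prop_cos}, the equation becomes
\[
r^2\mu^2+2rr'\mu\lambda\cos A+r'^2\lambda^2=0 .
\]
Consequently $\mu\ne0$ and
\begin{equation}\label{eq_ratio}
\frac\lambda\mu=-\frac r{r'}\,e^{\pm\sqrt{-1}\,A}.
\end{equation}

We now locate the roots. If $z$ were positive, then $X$ and $X'$ would be
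real and we could take $\mu$ and $\lambda$ real, contrary to
\eqref{eq_ratio}. Since $q(1)=\prod_k(1-e^{P_k})>0$, it follows that $q>0$ on
$(0,\infty)$. But $q_1=-4m\sum_{j=1}^3\sinh l_j\sinh l_{j+3}$ is negative, so
$q_2>0$. The minimum of $q$ on $\mathbb R$ is then attained at
$-q_1/(2q_2)>0$. Hence this minimum is positive, and the discriminant is
negative.

Finally take $z=z_+$. As it is not real, none of the four numbers in
\eqref{eq_four} vanishes, and $\varphi/\psi=e^{-\tau}\lambda/\mu$. It remains
to show that the sign in \eqref{eq_ratio} is $+$, or equivalently that
$\Im(\varphi/\psi)<0$. This imaginary part is continuous and nowhere zero on
the connected set $\mathcal L$, so one example suffices. For the regular
tetrahedron with edge length $\log2$ we have
$\varphi=\tilde\varphi=(1-8z)^2$, $\psi=(1-16z)^2$ and
$\tilde\psi=(1-z)(1-16z)$. At $z=z_+$ this gives
\[
\frac\varphi\psi=\frac{\tilde\psi}{\tilde\varphi}
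=\frac{\varphi-\tilde\psi}{\psi-\tilde\varphi}
=\frac{48z_++1}{192z_+-16}=\frac14+\frac5{192z_+-16},
\]
which has negative imaginary part.
\end{proof}

In particular, the arguments of $\log$ and $\li$ in $V_l$ are never real, so
they avoid the branch cuts. Thus $V_l$ is real analytic on $\mathcal L$. Also
$F(z_-)=\overline{F(z_+)}$, whence
\begin{equation}\label{eq_im}
2V_l=\Im F(z_+).
\end{equation}
The next statement appears modulo $\pi$ in \cite{mu}.

\begin{prop}\label{prop_der}
For each $i$ we have
$\displaystyle 2\,\frac{\partial V_l}{\partial l_i}=\pi+A_i$.
\end{prop}

\begin{proof}
For real $t$ put $\theta(t):=\arg(1-e^tz_+)$. By Proposition~\ref{prop_q},
\begin{equation}\label{eq_n}
z_+\frac{\partial U}{\partial z}(z_+)
=\sum_{k=1}^4\bigl\{\log(1-e^{P_k}z_+)-\log(1-e^{Q_k}z_+)\bigr\}
=2\pi\sqrt{-1}\,n
\end{equation}
for an integer $n$, which is constant on $\mathcal L$ by continuity. So
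$F(z_+)$ is the value of $U(z)-2\pi\sqrt{-1}\,n\log z$ at a critical point,
and we may hold $z$ fixed when differentiating it in $l_i$. By \eqref{eq_im},
\begin{equation}\label{eq_der}
2\,\frac{\partial V_l}{\partial l_i}
=\theta(P)+\theta(P')-\theta(Q)-\theta(Q'),
\end{equation}
where $P,P'$ are the two $P_k$, and $Q,Q'$ the two $Q_k$, in which $l_i$
occurs. By Proposition~\ref{prop_key}, the right side is congruent to
$\pi+A_i$ modulo $2\pi$. It also lies in $(0,2\pi)$, because $\theta$ is
strictly decreasing with values in $(-\pi,0)$, and $Q>P$, $Q'>P'$ by the
triangle inequalities. Hence it equals $\pi+A_i$.
\end{proof}

We need two classical facts to finish.

\begin{prop}[Schl\"afli's formula; see \cite{mi}]\label{prop_sch}
The volume is a smooth function on $\mathcal L$, and
$\mathrm{d}\vol(T)=-\frac12\sum_{i=1}^6l_i\,\mathrm{d}A_i$.
\end{prop}

\begin{prop}[see {\cite[Chapter I, \S3]{za}}]\label{prop_bw}
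The Bloch--Wigner function
\[
D(w):=\Im\li(w)+\arg(1-w)\log|w|\qquad(w\in\mathbb C\setminus\mathbb R)
\]
extends continuously to the Riemann sphere.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $W:=V_l-\sum_il_i\,\partial V_l/\partial l_i$. By
Propositions~\ref{prop_der} and~\ref{prop_sch},
\[
\mathrm{d}W=-\sum_{i=1}^6l_i\,\mathrm{d}\Bigl(\frac{\partial V_l}{\partial l_i}\Bigr)
=-\frac12\sum_{i=1}^6l_i\,\mathrm{d}A_i=\mathrm{d}\vol(T).
\]
So $W-\vol(T)$ is constant on $\mathcal L$. Equations
\eqref{eq_im}--\eqref{eq_der} give
\begin{align*}
2V_l&=\Im U(z_+)+\log|z_+|\sum_{k=1}^4\bigl\{\theta(Q_k)-\theta(P_k)\bigr\},\\
-2\sum_{i=1}^6l_i\,\frac{\partial V_l}{\partial l_i}
&=\sum_{k=1}^4\bigl\{Q_k\,\theta(Q_k)-P_k\,\theta(P_k)\bigr\},
\end{align*}
and the sum of these is
\begin{equation}\label{eq_bw}
2W=\sum_{k=1}^4\bigl\{D(e^{Q_k}z_+)-D(e^{P_k}z_+)\bigr\}.
\end{equation}
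Now shrink $T$ to a point. Wherever $z_+$ lies, the spherical distance between
$e^{Q_k}z_+$ and $e^{P_k}z_+$ is at most $|Q_k-P_k|$, which tends to $0$. By
Proposition~\ref{prop_bw}, $D$ is uniformly continuous on the sphere, so
$W\to0$. Since also $\vol(T)\to0$, the constant is zero.
\end{proof}

\begin{rem}
The branches of $\log$ and $\li$ do not affect the real part of the formula
(compare \cite[\S3.1]{km}). Any branch of $\li(e^tz)$ differs from the
principal one by $2\pi\sqrt{-1}\,j\,(t+\log z)+4\pi^2j'$ with
$j,j'\in\mathbb Z$, and the term in $\log z$ cancels in $F$. Changing the
branch of the factor $\log z$ in $F$ changes $F(z_\pm)$ by an element of
$4\pi^2\mathbb Z$. So any continuous choice of branches changes $V_l$ by a
linear form in $l$, which does not contribute to $W$, and by a constant in
$\sqrt{-1}\,\pi^2\mathbb Z$.
\end{rem}

\end{document}
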